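\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\A{\mathbb A}\def\F{\mathbb F}
\def\O{\mathcal O}\def\m{\mathfrak m}\def\e{\mathbf e}\def\eps{\varepsilon}
\def\dt{{\det}'}\def\<{\langle}\def\>{\rangle}

\title[Integral Eisenstein cohomology]{Integral Eisenstein Cohomology and CAP Representations for $GL_2$ over a definite quaternion algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $GL_2$ over a definite quaternion algebra $D/\Q$. Grobner determined the Eisenstein summand of the complex cohomology of $G$. We refine his theorem in the top degree $4$ to integral coefficients, for every $D$, every weight and every level, away from an explicit finite set of primes. Only the Eisenstein classes induced from two characters have denominators. We bound these from above and below by Dirichlet $L$-values. The bounds agree unless the prime divides a second $L$-value or certain Euler factors. We also show that the literal analogue of Harder's denominator theorem for $SL_2(\Z)$ is false for $G$.
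\end{abstract}
\maketitle

\section*{Introduction}
The starting point of this paper is the work of H. Grobner \cite{Gr} on the group $G=GL_2$ over a definite quaternion algebra $D/\Q$. Its locally symmetric spaces are hyperbolic $5$-manifolds with cusps. His main theorem, \cite[Thm.~3.2]{Gr}, describes the second summand in
$$H^*(G,E)=H^*_{cusp}(G,E)\oplus H^*_{Eis}(G,E).$$
He also shows that for the highest weights $k\omega_2$ the first summand contains CAP representations in degrees $1$ and $4$. Other division algebras were studied by Grbac and Schwermer \cite{GS,Sch}. Grobner and Raghuram \cite{GR} proved rationality results for all inner forms of $GL_n$.

All these results concern coefficients in a field of characteristic zero. Over the integers the decomposition fails, because an Eisenstein class with integral restriction to the boundary need not be integral. For $SL_2(\Z)$, Harder showed that its denominator is the numerator of a value of the zeta function, see \cite{BeS}. For $GL_2$ over imaginary quadratic fields, Berger \cite{Be} gave lower bounds. We know of no earlier result of this kind for $G$.

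Here we treat degree $4$, the top degree. Only the weights $k\omega_2$ matter, since otherwise there is no cuspidal cohomology in this degree. Let $N$ be the discriminant of $D$. Our main result, Theorem \ref{t:main}, holds at every level and for all primes $\ell$ outside an explicit finite set. It says that denominators occur only for classes induced from two characters whose quotient $\psi$ satisfies $\psi(-1)=(-1)^{k+1}$. Every primitive class of this type has denominator exactly
$$L(-k-2,\psi)\prod_{q\mid N}\bigl(1-\psi(q)q^{k+3}\bigr),$$
unless $\ell$ divides $L(-k,\psi)$ or one of some explicit Euler factors. In that case we obtain an upper and a lower bound. The denominators come from congruences with the CAP classes, so they tie together the two parts of \cite{Gr}. For the Hurwitz order and $k=9,13,15$ they are $691$, $3617$ and $43867$, up to powers of $2$, $3$ and $5$.

For prime discriminant and level one, Theorem \ref{t:prime} is sharper. Harder's theorem suggests that the denominator should then always be the numerator of $\zeta(-k-2)$. Theorem \ref{t:691} shows that this fails for infinitely many $D$. We do not determine the denominator in every case where our two bounds differ, and we do not treat degrees $1$, $2$ and $3$.

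For the lower bound we map modular symbols to modular forms of weight $k+3$ by counting intersections with totally geodesic hypersurfaces. This idea is due to Kudla and Millson \cite{KM} and, for non-compact quotients, to Funke and Millson \cite{FM}; compare also \cite{BG}. Modularity is supplied by the indefinite theta series of \cite{GZ,Zw}. The hypersurfaces run into the cusps, and we cancel their contribution there by means of a prime at which $D$ ramifies. For the upper bound we combine the Jacquet--Langlands correspondence of \cite{BR} with the constant term arguments of Serre \cite{Se} and Mazur \cite{Ma}.

\section{Basic data}
\subsection{The group and its quadratic space}\label{s:group}
Let $\nu$ and $\dt$ be the reduced norms of $D$ and $M_2(D)$. Let $\O\subset D$ be a maximal order and $P\subset G$ the upper triangular parabolic subgroup. The letters $p,q,\ell$ denote primes. Put
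$$V=\left\{v=\begin{pmatrix}x&z\\ \bar z&y\end{pmatrix}:x,y\in\Q,\ z\in D\right\},\qquad Q(v)=\nu(z)-xy,$$
and $(v,v')=Q(v+v')-Q(v)-Q(v')$. The signature is $(5,1)$. An element $g\in G$ acts by $v\mapsto gv\,{}^t\bar g$, which we abbreviate to $gv$. It multiplies $Q$ by $\dt g$.

Let $L$ be the lattice given by $x,y\in\Z$, $z\in\O$, and let $v_0=\mathrm{diag}(1,0)$. The lattice $L$ has level $N$. For $q\mid N$ the $q$-part of $L^\vee/L$ is an anisotropic plane over $\F_q$. For every $q$, the group $GL_2(\O_q)$ is transitive on the primitive isotropic vectors of $L_q$. This follows from the Iwasawa decomposition and $\nu(\O_q^*)=\Z_q^*$.

If $q\nmid N$, then $GL_2(\O_q)=GL_4(\Z_q)$, $L_q=\bigwedge^2\Z_q^4$, and $Q$ is the Pfaffian up to sign. Choose a set $\mathcal T_q\subset G(\Q_q)$ such that the $h\Z_q^4$, $h\in\mathcal T_q$, are the distinct sublattices of index $q$. Then $qL_q\subset hL_q\subset L_q$. A plane in $\F_q^4$ lies in $q+1$ hyperplanes. Hence
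\begin{equation}\label{e:count}
\#\{h\in\mathcal T_q: v\in hL_q\}=q+1\qquad\text{if $v\in L_q$ is primitive and $q\mid Q(v)$.}
\end{equation}

A \emph{cusp} is a ray of non-zero, positive semidefinite, isotropic elements of $V$. The set of cusps is $\mathcal C=G(\Q)/P(\Q)$. For $g\in G(\A_f)$ put $L_g=V\cap g\widehat L$, and let $\|g\|$ be the positive rational generator of $(\dt g)\widehat\Z$. We write $v_{c,g}$ for the primitive vector of $L_g$ on the cusp $c$.

\subsection{Levels and coefficients}
Let $K\subset G(\A_f)$ be compact and open. After conjugation, $K\subset GL_2(\widehat\O)$. Fix $n\geq1$ such that $K\supset GL_2(\O_q)$ for all $q\nmid n$. By the \emph{prime case} we mean that $N$ is prime, $K=GL_2(\widehat\O)$ and $n=1$.

By \cite[Prop.~3.5]{Gr}, $H^4_{cusp}(G,E)=0$ unless $E$ has highest weight $k\omega_2$ with $k\geq0$. We assume this and put $w=k+3$. Then $E$ is the space of harmonic polynomials on $V$ which are homogeneous of degree $k$.

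Throughout, $\ell$ is a prime such that
\begin{equation}\label{e:ell}
\ell\geq7\qquad\text{and}\qquad\ell\nmid q(q^2-1)\ \text{ for all }q\mid nN.
\end{equation}
We call $\ell$ \emph{good} if moreover $\ell-1$ divides none of $k+1$, $k+2$, $k+3$. Fix an isomorphism $\C\cong\overline\Q_\ell$. Let $R$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$. Congruences are taken modulo its maximal ideal. Dirichlet characters are primitive. We also view them as Galois characters, and as characters of $\A_f^*/\Q_{>0}$ whose value on a uniformizer at an unramified prime $q$ is their value at $q$.

\section{Generalities on the integral cohomology in degree $4$}
\subsection{Modular symbols}
Let $M_g\subset E$ consist of the polynomials whose coefficients in a basis of $L_g$ lie in $R$. Let $St$ be the group of divisors of degree zero on $\mathcal C$, and write $\{c,c'\}=[c]-[c']$. Define
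$$H=\Bigl(St\otimes\bigoplus_{g\in G(\A_f)/K}M_g\Bigr)_{G(\Q)}\Big/\text{torsion}.$$
It is generated by symbols $\{c,c'\}\otimes e\otimes g$ with $e\in M_g$.

The groups $\Gamma_g=G(\Q)\cap gKg^{-1}$ preserve orientation. They have no element of order $\ell$, as commutative subfields of $M_2(D)$ have degree at most $4$. So Borel--Serre duality \cite[11.4]{BS} identifies $H$ with the sum of the groups $H^4(\Gamma_g,M_g)$ modulo torsion, for $g\in G(\Q)\backslash G(\A_f)/K$. This is the natural lattice in $H^4(G,E)^K$.

Let $Y=G(\Q)\backslash(\mathcal C\times G(\A_f)/K)$ and $B=R[Y]$. Under the duality, restriction to the boundary becomes
$$\partial:H\to B,\qquad \{c,c'\}\otimes e\otimes g\mapsto e(v_{c,g})[c,g]-e(v_{c',g})[c',g].$$
For $q\nmid nN$, including $q=\ell$, define
$$T_q(\{c,c'\}\otimes e\otimes g)=\sum_{h\in\mathcal T_q}\{c,c'\}\otimes e\otimes gh,\qquad T_q[c,g]=\sum_{h\in\mathcal T_q}t_h^k[c,gh],$$
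where $v_{c,gh}=t_hv_{c,g}$. These operators preserve $H$ because $L_{gh}\subset L_g$, and they commute with $\partial$. They are $q^{k/2}$ times the operators obtained when the centre acts trivially on $E$, as in \cite{Gr}. The \emph{Hecke algebra} is the $R$-algebra which they generate on $H\oplus B$. A \emph{system} is a system of eigenvalues of the $T_q$.

\begin{lem}\label{l:onto}
If $k>0$, then $\partial$ is onto. If $k=0$, its cokernel is $R[G(\Q)\backslash G(\A_f)/K]$.
\end{lem}
\begin{proof}
The case $k=0$ is clear. Let $k>0$ and $v=v_{c,g}$. Choose $u\in L_g$ such that $(v,u)/\|g\|$ is prime to $\ell$. The vector $v'=u-Q(u)v/(v,u)$ is isotropic, so $\pm v'$ spans a cusp $c'$. The polynomial $e=((\cdot,v')/(v,v'))^k$ lies in $M_g$, and $\partial(\{c,c'\}\otimes e\otimes g)=[c,g]$.
\end{proof}

\subsection{The boundary}\label{s:bdry}
The dual of $B$ is the module of functions on $Y=P(\Q)\backslash G(\A_f)/K$. Such functions are left invariant under the adelic unipotent radical of $P$, in which the rational points are dense. Over $\C$ they therefore form a sum of induced representations. The summands are indexed by pairs $(\sigma,\sigma')$ of automorphic representations of $D^*$ which are trivial at infinity. We let $\sigma'$ belong to the upper left block. The system of $(\sigma,\sigma')$ is
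\begin{equation}\label{e:sys}
q\mapsto a_q(\sigma)+q^{k+2}a_q(\sigma'),
\end{equation}
where $a_q$ is the eigenvalue of the Brandt operator of degree $q+1$. Indeed, a cusp defines a direct summand $W$ of rank two in $\Z_q^4$. The $q+1$ sublattices of index $q$ which contain $W$ have $t_h=1$. The others have $t_h=q$, and each sublattice of index $q$ in $W$ is cut out by $q^2$ of them.

If $\sigma=\eta\circ\nu$ and $\sigma'=\eta\psi\circ\nu$, we speak of \emph{type} $(\eta,\psi)$. The characters $\eta$ and $\psi$ are unramified outside $n$, and \eqref{e:sys} reads
\begin{equation}\label{e:char}
q\mapsto\eta(q)(1+q)\bigl(1+\psi(q)q^{w-1}\bigr).
\end{equation}
Let $\beta$ be a function on $Y$ of this type. Then $\beta\cdot(\eta\circ\dt)^{-1}$ is left invariant under the adelic stabilizer of $v_0$. So
\begin{equation}\label{e:beta}
\beta(c,g)=\eta(\dt g)\,\beta_0(g^{-1}v_{c,g})
\end{equation}
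for a function $\beta_0$ on the primitive isotropic vectors of $\widehat L$. It satisfies $\beta_0(tu)=\psi(t\bmod n_0)\beta_0(u)$ for $t\in\widehat\Z^*$, and it depends only on $u$ modulo $n_0$. Here $n_0$ is a suitable positive power of $n$.

\subsection{The cuspidal part}
We need a converse to the construction of CAP representations in \cite[Thm.~4.1]{Gr}.

\begin{prop}\label{p:cusp}
Every system in $H^4_{cusp}(G,E)^K$ has the form $q\mapsto(1+q)a_q(f)$, where $f$ is a newform of weight $w$ whose level divides a power of $nN$. In the prime case, $f$ has level one and occurs at most once.
\end{prop}
\begin{proof}
Let $\pi$ be a cuspidal representation which contributes to degree $4$. By \cite[Prop.~3.5]{Gr}, $\pi_\infty$ is non-tempered and its cohomology in this degree is one-dimensional. By \cite[Thm.~18.1]{BR}, $\pi$ has multiplicity one and is determined by its transfer $\Pi$ to the discrete spectrum of $GL_4$.

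If $\Pi$ were cuspidal, $\Pi_\infty$ would be generic and unitary with integral infinitesimal character. This excludes complementary series factors, so $\Pi_\infty$ and $\pi_\infty$ would be tempered. Neither is $\Pi$ a character. By \cite{MW}, $\Pi$ is thus the irreducible quotient of $\pi_0|\cdot|^{1/2}\times\pi_0|\cdot|^{-1/2}$, for a unitary cuspidal representation $\pi_0$ of $GL_2$. The infinitesimal character of $\pi_{0,\infty}$ is $\pm(k+2)/2$, so $\pi_0$ belongs to a newform of weight $w$. The Satake parameters give the stated eigenvalues.

In the prime case let $N=p$. If $\pi_{0,p}$ were square-integrable, $\pi$ would be residual, by \cite[Prop.~18.2]{BR}. So $\pi_{0,p}$ is a principal series $\mu_1\times\mu_2$. As the transfer commutes with induction, $\pi_p=(\mu_1\circ\nu)\times(\mu_2\circ\nu)$. This has a $GL_2(\O_p)$-fixed vector only if $\mu_1$ and $\mu_2$ are unramified, and the vector is then unique up to scalars.
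\end{proof}

\subsection{The module of denominators}
Let $\chi$ be the $\ell$-adic cyclotomic character and $\omega$ its reduction. Let $\rho_f$ be the $\ell$-adic Galois representation of a newform $f$. It is irreducible, odd, and compatible with the local Langlands correspondence away from $\ell$ \cite{Ca}. Put $\rho_\sigma=\eta\oplus\eta\chi$ if $\sigma=\eta\circ\nu$. Otherwise let $\rho_\sigma$ be the representation of the newform of weight $2$ corresponding to $\sigma$. The cuspidal and the boundary systems are the Frobenius traces of
\begin{equation}\label{e:gal}
\rho_f\otimes(1\oplus\chi)\qquad\text{and}\qquad\rho_\sigma\oplus\rho_{\sigma'}\chi^{k+2}.
\end{equation}
These are never isomorphic, since $\det\rho_\sigma$ differs from $\det\rho_f$ and from $\det(\rho_f\chi)$. So the cuspidal and the Eisenstein cohomology are sums of eigenspaces, and they are defined over $R[1/\ell]$. Let $H_{cusp}$ and $H_{Eis}$ be their intersections with $H$.

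By \cite[Thm.~3.2]{Gr}, $H^4_{Eis}$ consists of regular values of Eisenstein series, each of which restricts to the boundary class it is built from. Thus $\ker\partial=H_{cusp}$. Our object of study is the finite module
$$C=H/(H_{cusp}\oplus H_{Eis})\cong\partial H/\partial H_{Eis}.$$
For $b\in\partial H$, the annihilator of its image in $C$ is the \emph{denominator} of the Eisenstein class with restriction $b$.

\section{Theta series and Eisenstein classes}
\subsection{Regularized intersection numbers}
Fix $p\mid N$ and a Dirichlet character $\eta$ which is unramified outside $n$. A \emph{test function} is a map $\varphi:V(\A_f)\to R$ with the following properties.
\begin{enumerate}
\item It is supported in $\widehat L$ and periodic modulo $n_1\widehat L$, where $n_1$ is a power of $np$.
\item $\eta(\dt\kappa)\varphi(\kappa^{-1}v)=\varphi(v)$ for all $\kappa\in K$.
\item $\int_{\Q_p}\varphi(v+tu)\,dt=0$ whenever $u\in V(\Q_p)$ is non-zero and isotropic and $(v_p,u)=0$.
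\end{enumerate}
For two cusps put $s_{c,c'}(v)=\frac12\bigl(\mathrm{sgn}(v,c)-\mathrm{sgn}(v,c')\bigr)$, with $\mathrm{sgn}\,0=0$. For an integer $r\geq0$ we define
\begin{equation}\label{e:Z}
Z_r(\{c,c'\}\otimes e\otimes g)=\eta(\dt g)\sum_{v\in L_g,\ Q(v)=r\|g\|}s_{c,c'}(v)\,\varphi(g^{-1}v)\,e(v).
\end{equation}

This sum has to be explained. Let $c\neq c'$ and write $v=xv_{c,g}+yv_{c',g}+u$, with $u$ in the positive definite orthogonal complement of $c$ and $c'$. We have $(v_{c,g},v_{c',g})<0$, and $s_{c,c'}(v)\neq0$ forces $xy\leq0$. So for fixed $r$ only finitely many $u$ and $xy$ occur. The sum therefore runs over a finite set and finitely many lines. Each line is both parallel and orthogonal to $c$ or to $c'$.

Parametrize the lattice points of a half-line by $t=0,1,2,\dots$. Then $s_{c,c'}$ is eventually constant. By (1) and (3), $\varphi(g^{-1}v)$ has period $n_1$ and mean zero. So the summand is eventually an $R$-linear combination of the functions $\binom tj\zeta^t$, with $\zeta^{n_1}=1\neq\zeta$. We use Abel summation, which gives
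\begin{equation}\label{e:abel}
\sum_{t\geq0}\binom tj\zeta^t=\frac{\zeta^j}{(1-\zeta)^{j+1}}\in R.
\end{equation}

\begin{lem}\label{l:Z}
Formula \eqref{e:Z} defines a linear form $Z_r:H\to R$. If $r>0$ and $q\nmid rnN$, then $Z_r\circ T_q=\eta(q)(q+1)Z_{qr}$.
\end{lem}
\begin{proof}
Abel summation is linear and does not depend on the point at which a half-line starts. So the identity $s_{c,c'}+s_{c',c''}=s_{c,c''}$ shows that \eqref{e:Z} is defined on $St$. It is visibly $G(\Q)$-invariant, and it depends only on $gK$ by (2). Its values lie in $R$ by \eqref{e:abel}. In $Z_r\circ T_q$ we sum over vectors with $Q(v)=qr\|g\|$. These are primitive at $q$, so the last assertion follows from \eqref{e:count}.
\end{proof}

\subsection{Modularity}
Write $\e(x)=\exp(2\pi ix)$. For $m\in H$ put $\Theta(m)=\sum_{r\geq0}Z_r(m)\e(r\tau)$.

\begin{prop}\label{p:mod}
The series $\Theta(m)$ is a modular form of weight $w$ on $\Gamma_1(M)$, where $M=n_1^2N$. If $q\mid N$ and $q\nmid np$, its trace to $\Gamma_1(M/q)$ is zero.
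\end{prop}
\begin{proof}
We use the following theorem, see \cite[\S3]{GZ} and \cite[Ch.~2]{Zw}. Let $(\Lambda,Q)$ be an even lattice of signature $(5,1)$ with two cusps $c,c'$, and let $\phi$ be a function on $\Lambda^\vee/\Lambda$. Put
$$\Psi_\phi(\xi,\tau)=\sum_{v\in\Lambda^\vee}s_{c,c'}(v)\phi(v)\,\e\bigl(Q(v)\tau+(v,\xi)\bigr),$$
where the half-lines described above are summed as geometric series. This function is meromorphic in $\xi$ near $0$. For $\gamma=\left(\begin{smallmatrix}*&*\\ \gamma_1&\gamma_2\end{smallmatrix}\right)\in SL_2(\Z)$ and $J=\gamma_1\tau+\gamma_2$ it satisfies
\begin{equation}\label{e:jac}
\Psi_\phi(\xi/J,\gamma\tau)=J^3\,\e\bigl(\gamma_1Q(\xi)/J\bigr)\,\Psi_{\phi|\gamma}(\xi,\tau).
\end{equation}
Here $\phi\mapsto\phi|\gamma$ is the Weil representation. The translation acts by multiplication with $\e(Q)$, and the inversion by minus the unitary Fourier transform. The action factors through $SL_2(\Z/M)$, where $M$ is the level of $\Lambda$.

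Take $\Lambda=n_1L_g$ with the form $Q/\|g\|$, and $\phi(v)=\varphi(g^{-1}v)$. The level is $n_1^2N$. As $\phi$ has mean zero on the lines in question, $\Psi_\phi$ is holomorphic at $\xi=0$, and its Taylor coefficients are given by Abel sums. The homogeneous term of degree $k$ is a non-zero constant times the series formed from \eqref{e:Z} with $e=(\cdot,\xi)^k$.

If $Q(\xi)=0$, this term transforms with weight $k+3$ under the Weil representation, by \eqref{e:jac}. Such polynomials $e$ span $E$. No $\Psi_{\phi|\gamma}$ involves negative powers of $\e(\tau)$, so $\Theta(m)$ is a modular form on $\Gamma(M)$. It also has period $1$.

The trace at $q$ amounts to averaging $\phi$ over $SL_2(\F_q)$, which acts on the functions on an anisotropic plane. An invariant function would be supported at $0$ and proportional to its Fourier transform. So it is zero.
\end{proof}

\subsection{The lower bound}
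Given $\psi$, we abbreviate $\eps_q(j)=1-\psi(q)q^j$. If $\psi(-1)=(-1)^w$, let
$$\mathcal E(\tau)=\tfrac12L(-k-2,\psi)+\sum_{r\geq1}\sum_{d\mid r}\psi(d)d^{w-1}\e(r\tau)$$
be the classical Eisenstein series of weight $w$ and character $\psi$.

\begin{prop}\label{p:low}
Let $\psi(-1)=(-1)^w$. Let $m\in H$ be an eigenvector with the system \eqref{e:char}, and let $\beta:Y\to R$ be of type $(\eta,\psi)$. Then
$$\eps_p(k+1)L(-k,\psi)\prod_{q\mid n}\eps_q(k)\cdot\<\partial m,\beta\>\ \in\ L(-k-2,\psi)\prod_{q\mid N,\ q\nmid np}\eps_q(k+3)\cdot R.$$
\end{prop}
\begin{proof}
\emph{Step 1: a test function.} Let $\beta_0$ and $n_0$ be as in \eqref{e:beta}. Put $\beta_1(v)=\beta_0(u)$ if $v\in u+n_0\widehat L$ for a primitive isotropic $u\in\widehat L$, and $\beta_1(v)=0$ otherwise. For a large integer $j$ set
$$\varphi(v)=\beta_1(v)-\psi(p)\,p\,\beta_1(v/p)\quad\text{if }Q(v_p)\in p^j\Z_p,\qquad\varphi(v)=0\quad\text{otherwise}.$$
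Properties (1) and (2) are clear.

For (3), choose coordinates by means of $GL_2(\O_p)$ such that $u$ spans the $x$-axis. On the line $v_p+\Q_pu$ we have $y=0$, $z$ is constant, and $Q=\nu(z)$. As $D_p$ is a division algebra, $\nu(z)\in p^j\Z_p$ forces $z$ to be small. For large $j$ we may therefore assume that $z=0$.

If $\psi$ is ramified at $p$, the integrand transforms under $\Z_p^*$ by a non-trivial character, so the integral vanishes. Otherwise $\psi(p)\beta_1(v/p)$ is the value of $\beta_1$ at the vector obtained by dividing only $v_p$ by $p$. The integrals of the two terms then cancel.

\emph{Step 2: the constant term.} Only the lines through $c$ and $c'$ contribute to $Z_0$. On $tv_{c,g}$ we have $s_{c,c'}=\frac12\mathrm{sgn}\,t$, and on $tv_{c',g}$ we have the opposite sign. For $u=g^{-1}v_{c,g}$,
$$\sum_{t>0}\varphi(tu)t^{-s}=\beta_0(u)\bigl(1-\psi(p)p^{1-s}\bigr)L(s,\psi)\prod_{q\mid n}\bigl(1-\psi(q)q^{-s}\bigr).$$
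For a periodic function of mean zero, the Abel sum against $t^k$ is the value of its Dirichlet series at $s=-k$. By the parity of $\psi$, the negative $t$ contribute the same amount. So $Z_0(m)$ is the left hand side of the assertion.

\emph{Step 3: the form $F=\Theta(m)$.} By Lemma \ref{l:Z},
$$a_{qr}(F)=a_q(\mathcal E)a_r(F)\qquad\text{for }r>0,\ q\nmid rnN.$$
Write $F=\sum F_i$ as a sum of eigenforms for the Hecke operators prime to $M$, with distinct eigenvalue systems $\lambda_i$. Fix $r>0$. For squarefree $d$ prime to $rnM$ we obtain
$$\sum_i\lambda_i(d)a_r(F_i)=a_d(\mathcal E)a_r(F).$$
Distinct systems differ at infinitely many primes, so they are linearly independent as functions of $d$. Hence $F_i=0$ unless $\lambda_i$ is the system of $\mathcal E$. By Hecke's description of the Eisenstein space, $F=\sum_dc_d\,\mathcal E(d\tau)$, where $d\cdot\mathrm{cond}(\psi)$ divides $M$. All $a_r(F)$ lie in $R$ and $a_1(\mathcal E)=1$. Induction on $d$ shows that all $c_d$ lie in $R$.

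\emph{Step 4: the Euler factors.} Let $q\mid N$, $q\nmid np$ and $q\nmid d$. Up to a common factor, the traces at $q$ of $\mathcal E(d\tau)$ and $\mathcal E(dq\tau)$ are
$$(q+1)\,\mathcal E(d\tau)\qquad\text{and}\qquad\psi(q)^{-1}q^{1-w}a_q(\mathcal E)\,\mathcal E(d\tau).$$
The trace of $F$ vanishes by Proposition \ref{p:mod}. This gives
$$c_d+c_{dq}=-\frac{\psi(q)^{-1}q^{1-w}}{q+1}\,\eps_q(w)\,c_{dq}.$$
The fraction is a unit by \eqref{e:ell}. Applying this for each $q$ in turn, we see that $\sum c_d$ is divisible by $\prod_q\eps_q(w)$. Finally, $Z_0(m)=a_0(F)=\frac12L(-k-2,\psi)\sum c_d$.
\end{proof}

\section{Congruences with CAP representations}
\subsection{Two facts on newforms}
A bar denotes the semisimplified reduction of a Galois representation. As $\ell>4$, congruent systems give isomorphic reductions of \eqref{e:gal}. We use the following standard results for modular forms of level prime to $\ell$.
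\begin{itemize}
\item[(A)] If a form of weight $j$ is congruent to a non-zero constant, then $(\ell-1)\mid j$, see \cite[4.4]{Ka}.
\item[(B)] If $f$ is a newform of weight $2$ and $\bar\rho_f$ is reducible, then $\bar\rho_f=\alpha_1\oplus\alpha_2\omega$, where the $\alpha_i$ are unramified at $\ell$ and $a_\ell(f)\equiv\alpha_1(\mathrm{Frob}_\ell)$, see \cite[Thms.~2.5, 2.6]{Ed}.
\end{itemize}
The second part of the next lemma goes back to Mazur and Ribet, cf.\ \cite{Yo}.

\begin{lem}\label{l:new}
Let $f$ be a newform of weight at least $2$ whose level divides a power of $nN$.
\begin{enumerate}
\item For $q\mid nN$, inertia acts on the Weil--Deligne representation of $f$ at $q$ through a group of order prime to $\ell$. This action is therefore determined by $\bar\rho_f$.
\item If $f$ has weight $2$, then $\bar\rho_f$ is not of the form $\alpha\oplus\alpha\omega$ with $\alpha$ unramified at $\ell$.
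\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of inertia is an extension of a cyclic group by a $q$-group. So Frobenius and Sylow's theorem show that an element $x$ of $\ell$-power order is conjugate to $x^q$. Its two eigenvalues then satisfy $\zeta^{q^2}=\zeta$. By \eqref{e:ell}, $x=1$.

(2) After twisting, $\alpha=1$. By (1), $f$ has trivial character and squarefree level $N'$, and $N'>1$. For $q\mid N'$ we have $a_q=\pm1$ and $\{a_q,qa_q\}\equiv\{1,q\}$. Since $q\not\equiv-1$, this gives $a_q=1$. By (B), $a_\ell\equiv1$.

Apart from the constant term, $f$ is thus congruent to the Eisenstein series of weight $2$ and level $N'$ with $a_q=1$ for all $q\mid N'$. The constant term $\pm\frac1{24}\prod_{q\mid N'}(q-1)$ of this series is a unit. This contradicts (A).
\end{proof}

\subsection{Separation of the boundary systems}
\begin{lem}\label{l:sep}
Assume that $\ell$ is good or that we are in the prime case. Suppose that the system of $(\sigma,\sigma')$ is congruent to a cuspidal system or to the system of a type $(\eta,\psi)$. Then $\sigma$ and $\sigma'$ are characters. The systems of distinct types are not congruent.
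\end{lem}
\begin{proof}
Let $\ell$ be good. In both cases
$$\bar\rho_\sigma\oplus\bar\rho_{\sigma'}\omega^{k+2}\cong\bar\rho\oplus\bar\rho\omega,$$
where $\bar\rho$ is two-dimensional and has determinant $\omega^{k+2}$ on the inertia group at $\ell$. If $\bar\rho$ were irreducible, $\bar\rho_\sigma$ would be $\bar\rho$ or $\bar\rho\omega$. The determinants would give $\omega^{k+1}=1$ or $\omega^{k+3}=1$. So $\bar\rho$ is reducible.

By (B), the left hand side is $\alpha_1\oplus\alpha_2\omega\oplus\alpha_3\omega^{k+2}\oplus\alpha_4\omega^{k+3}$, with all $\alpha_i$ unramified at $\ell$. The exponents $0,1,k+2,k+3$ are distinct modulo $\ell-1$. The right hand side arranges them in two consecutive pairs. If $0$ were not paired with $1$, then $\{k+2,k+3\}\equiv\{-1,2\}$, which is impossible for $\ell\geq7$. So $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$. By Lemma \ref{l:new}(2), $\sigma$ and $\sigma'$ are characters. Their type is determined by the $\alpha_i$, because characters unramified outside $n$ have order prime to $\ell$.

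In the prime case, $N=p$, the only type is $(1,1)$. Its Galois representation is unramified at $p$, and so are those of the cuspidal systems, by Proposition \ref{p:cusp}. If $\sigma$ is not a character, it has weight $2$ and level $p$. Then $\bar\rho_\sigma$ is irreducible, by (B) and Lemma \ref{l:new}(2). It is ramified at $p$, since otherwise level lowering \cite[Thm.~1.1]{Ri} would produce a cusp form of weight $2$ and level one. The same applies to $\sigma'$.
\end{proof}

Let $\m$ be the maximal ideal of the Hecke algebra which belongs to a type $(\eta,\psi)$. Put $B(\eta,\psi)=B_\m$ and $C(\eta,\psi)=C_\m$. Under the hypothesis of the lemma, $T_q$ acts on $B_\m$ and on $H_{Eis,\m}$ by \eqref{e:char}. Moreover, the dual of $B_\m$ consists of the $R$-valued functions of type $(\eta,\psi)$.

\subsection{The upper bound}
\begin{prop}\label{p:up}
Assume that $\ell$ is good or that we are in the prime case. If $\psi(-1)\neq(-1)^w$ or $(\ell-1)\mid w$, then $C(\eta,\psi)=0$. Otherwise $C(\eta,\psi)$ is annihilated by
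$$L(-k-2,\psi)\prod_{q\mid nN}\eps_q(k+1)\eps_q(k+3)\in R.$$
In the prime case the product may be omitted.
\end{prop}
\begin{proof}
Let $\mathcal F$ be the set of newforms $f$ of weight $w$ for which $q\mapsto\eta(q)(1+q)a_q(f)$ occurs in $H_{cusp,\m}$. We may assume that $\mathcal F$ is not empty.

\emph{Step 1: the forms in $\mathcal F$.} The virtual representation $\bar\rho_f-1-\psi\omega^{w-1}$ changes sign when it is twisted by $\omega$. It involves at most four characters, while $\omega$ has order at least $6$. Hence $\bar\rho_f=1\oplus\psi\omega^{w-1}$. As this representation is odd, $\psi(-1)=(-1)^w$.

Suppose that $(\ell-1)\mid w$. Then we are in the prime case, and $f$ has level one. Using also $T_\ell$, we get $f\equiv\sum_{r\geq1}\sum_{d\mid r}d^{\ell-2}\e(r\tau)$. By \cite[2.2]{Se} this series is not a modular form modulo $\ell$. Indeed, $f-f^\ell$ would have filtration $\ell^2-1$, which is not divisible by $\ell$. So $(\ell-1)\nmid w$.

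By Lemma \ref{l:new}(1), inertia at $q\mid nN$ acts on the Weil--Deligne representation of $f$ as $1\oplus\psi$. So $f$ has character $\psi$. Either its level is $\mathrm{cond}(\psi)$, or it is an unramified twist of the Steinberg representation at some $q\mid nN$ where $\psi$ is unramified. Let $\mathcal F_0$ be the set of forms of the first kind. In the prime case $\mathcal F_0=\mathcal F$.

\emph{Step 2: traces.} Let $A\subset\prod_{f\in\mathcal F\cup\{\mathcal E\}}R$ be the $R$-algebra generated by the vectors $(1+q)a_q$ with $q\nmid nN$. Put $\rho_{\mathcal E}=1\oplus\psi\chi^{w-1}$, $t=(\mathrm{tr}\,\rho_f)_f$ and $\delta=\psi\chi^{w-1}$. By Chebotarev's theorem, $t(x)\in A$ whenever $\omega(x)\neq-1$.

Choose $y$ with $\omega(y)\neq\pm1$. Multiplying it by complex conjugation if necessary, we may assume that $t(y)\equiv1+\delta(y)$ is a unit of $A$. The identity
$$t(x)t(y)=t(xy)+\delta(y)t(xy^{-1})$$
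now gives $t(x)\in A$ also when $\omega(x)=-1$.

\emph{Step 3: the constant term.} Let $A_0$ be the image of $A$ in the product over $\mathcal F_0\cup\{\mathcal E\}$. It contains $a_\ell$, since $1+\ell$ is a unit. It contains $a_q=t(\mathrm{Frob}_q)$ for the other primes $q\nmid\mathrm{cond}(\psi)$. If $q\mid\mathrm{cond}(\psi)$, choose an inertia element $i$ at $q$ with $\psi(i)\neq1$. Then
$$t(\mathrm{Frob}_q\,i)-\psi(i)t(\mathrm{Frob}_q)=(1-\psi(i))a_q,$$
and $1-\psi(i)$ is a unit. So $A_0$ is the $R$-span of all vectors $a_r$ with $r\geq1$.

The dual of $A_0$ is therefore the lattice of those $F$ in the span of $\mathcal F_0\cup\{\mathcal E\}$ which have $a_r(F)\in R$ for all $r\geq1$. By (A), such an $F$ also has $a_0(F)\in R$. By double duality, $A_0$ contains the vector $a_0$. This vector is $0$ on $\mathcal F_0$ and $\frac12L(-k-2,\psi)$ on $\mathcal E$. Lift it to $t_0\in A$.

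\emph{Step 4: conclusion.} For $q\mid nN$ with $\psi$ unramified at $q$, put
$$t_q=t(\mathrm{Frob}_q)^2-(1+q)^2\psi(q)q^{w-2}\in A.$$
It vanishes on the forms which are Steinberg at $q$, and it equals $\eps_q(w-2)\eps_q(w)$ on $\mathcal E$. So $t_0\prod_qt_q$ vanishes on $\mathcal F$. In the prime case $t_0$ alone does.

Write this element as a polynomial in the generators of $A$, and substitute $\eta(q)^{-1}T_q$ for $(1+q)a_q$. The resulting operator kills $H_{cusp,\m}$, so it maps $H_\m$ into $H_{Eis,\m}$. It acts on $B_\m$ by half the number in the statement. Hence this number annihilates $\partial H_\m/\partial H_{Eis,\m}$.
\end{proof}

\section{Determination of the denominators}
\subsection{Arbitrary level}
We can now prove the main result. Recall that $\eps_q(j)=1-\psi(q)q^j$.

\begin{thm}\label{t:main}
Let $D$, $K$ and $k\geq0$ be arbitrary, and let $\ell$ be good. Then
$$H/(H_{cusp}\oplus H_{Eis})=\bigoplus_{\psi(-1)=(-1)^{k+1}}C(\eta,\psi),$$
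where the sum runs over the types $(\eta,\psi)$ of the indicated parity. Each $C(\eta,\psi)$ is the quotient of $B(\eta,\psi)$ by a sublattice of finite index. Every elementary divisor $d$ of this sublattice has the following properties.
\begin{enumerate}
\item $d$ divides $L(-k-2,\psi)\prod_{q\mid nN}\eps_q(k+1)\eps_q(k+3)$.
\item For every $p\mid N$,
$$L(-k-2,\psi)\prod_{q\mid N,\ q\nmid np}\eps_q(k+3)\quad\text{divides}\quad d\cdot\eps_p(k+1)L(-k,\psi)\prod_{q\mid n}\eps_q(k).$$
\end{enumerate}
In particular, suppose that for some $p\mid N$ the numbers
$$L(-k,\psi),\qquad\eps_q(k)\ \ (q\mid n),\qquad\eps_q(k+1)\ \ (q\mid nN),\qquad\eps_q(k+3)\ \ (q\mid np)$$
are units of $R$. Then
$$C(\eta,\psi)\cong B(\eta,\psi)\otimes R\Big/\Bigl(L(-k-2,\psi)\prod_{q\mid N}\eps_q(k+3)\Bigr).$$
\end{thm}
\begin{proof}
The module $C$ is a quotient of both $H/H_{Eis}$ and $\partial H$. So each maximal ideal in its support belongs to a cuspidal system and to a boundary system. Lemma \ref{l:sep} and Proposition \ref{p:up} now give the decomposition.

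For the ideals $\m$ which remain, $\partial H_\m=B_\m$ by Lemma \ref{l:onto}. Indeed, for $k=0$ the dual of the cokernel consists of functions of $\dt g$, by strong approximation. These have $\psi=1$, which is of the wrong parity. Thus $C_\m=B_\m/\partial H_{Eis,\m}$.

Assertion (1) is Proposition \ref{p:up}. Assertion (2) is Proposition \ref{p:low}, applied to all $m\in H_{Eis,\m}$ and all $\beta$ in the dual of $B_\m$. Under the last hypothesis the two bounds coincide.
\end{proof}

\begin{rem}
Here is an example with constant coefficients. Take $N=2$, the principal congruence subgroup of level $19$, and $\psi=\left(\frac{\cdot}{19}\right)$. Then $L(0,\psi)=1$, $L(-2,\psi)=-22$, $\eps_2(1)=3$ and $\eps_2(3)=9$. So at $\ell=11$ the Eisenstein class of every primitive element of $B(\eta,\psi)$ has denominator exactly $11$.
\end{rem}

\subsection{Prime discriminant}
Let $N=p$ and $K=GL_2(\widehat\O)$. Then $H$ is $H^4(GL_2(\O),M_1)$ modulo torsion. For even $k$, Proposition \ref{p:cusp} gives $C=0$.

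\begin{thm}\label{t:prime}
Let $k$ be odd and $\ell\nmid30p(p^2-1)$. Then $C\cong R/d$ is cyclic, whatever the number of cusps. The element $d$ divides the numerator of $\zeta(-k-2)$, and it is divisible by the numerator of
$$\frac{\zeta(-k-2)}{(p^{k+1}-1)\,\zeta(-k)}.$$
\end{thm}
\begin{proof}
The only type is $(1,1)$, and $B(1,1)$ has rank one. Lemma \ref{l:sep} and Proposition \ref{p:up} apply in the prime case, and Proposition \ref{p:low} needs only \eqref{e:ell}. Now argue as for Theorem \ref{t:main}.
\end{proof}

For $p=2$ and $k=9,13,15$ the two numerators agree away from $2$, $3$ and $5$. This gives the values in the introduction.

\subsection{The weight $k=9$}
We finally show that the upper bound of Theorem \ref{t:prime} is not always attained. For $k=9$ only $\ell=691$ matters.

\begin{thm}\label{t:691}
In the prime case, let $k=9$, $\ell=691$ and $p\not\equiv0,\pm1\pmod{691}$. Then $C\cong R/691$ if $p^{10}\not\equiv1\pmod{691}$, and $C=0$ if $p^{10}\equiv1\pmod{691}$.
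\end{thm}
\begin{proof}
As $\zeta(-9)=-1/132$, the first case follows from Theorem \ref{t:prime}. In the second case $p$ has order $5$ or $10$ modulo $691$.

\emph{Step 1: a theta series of level one.} Let $L'=pL^\vee$. It consists of the $v\in L$ for which $p$ divides $x$, $y$ and $\nu(z)$. On $L/L'\cong\F_p^4$, let $\mathbf 1_Q$ and $\mathbf 1_0$ be the characteristic functions of $\{Q\equiv0\}$ and $\{0\}$. Put $\varphi=\mathbf 1_Q-p\mathbf 1_0$. On a line with $y=0$ and $z$ fixed, $\varphi$ is either zero or $1-p\cdot1_{p\mid x}$. So $\varphi$ is a test function for $\eta=1$.

The Gauss sums of this non-split quadratic space equal $-p^2$. Hence the unitary Fourier transform of $\mathbf 1_Q$ is $p\mathbf 1_0-\mathbf 1_Q+1/p$, and that of $p\mathbf 1_0$ is $1/p$. So $\widehat\varphi=-\varphi$, and $\varphi$ is invariant under the Weil representation of $(L',Q/p)$. By \eqref{e:jac}, $\sum_rZ_{pr}(m)\e(r\tau)$ has weight $12$ and level one for every $m\in H$.

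Choose $m_0\in H_\m$ with $\<\partial m_0,1\>=1$. Let $m_E\in H_{Eis,\m}[1/\ell]$ have the same boundary. As in the proof of Proposition \ref{p:low}, the series of $m_E$ is an Eisenstein series with constant term $(1-p^{10})\zeta(-9)$. Therefore
$$Z_p(m_E)=\tfrac{65520}{691}(1-p^{10})\zeta(-9)\in R.$$

\emph{Step 2: a cuspidal symbol.} Let $c$ and $c'$ be the positive $x$- and $y$-axes, so that $s_{c,c'}=\frac12(\mathrm{sgn}\,x-\mathrm{sgn}\,y)$. The polynomial $e=x^7(-xy-4\nu(z))$ is harmonic and vanishes on $c$ and $c'$.

Represent the right ideal classes of $\O$ by fractional ideals $I=D\cap a_I\widehat\O$ of norm $1$. Let $u_I$ be the number of units in the left order of $I$; it divides $24$. Put
$$m_1=\sum_Iu_I^{-1}\{c,c'\}\otimes e\otimes\mathrm{diag}(a_I,1)\in H_{cusp},\qquad b(r)=\sum_I\frac{\#\{z\in I:\nu(z)=r\}}{u_I}.$$
Write $S_j(r)=\sum_{d\mid r}d^j$. Eichler's mass formula and the count of integral ideals of given norm yield $b(0)=(p-1)/24$, $b(p)=1$, and $b(r)=S_1(r)$ for $0<r<p$. Since $\zeta(-7)=1/240$, formula \eqref{e:Z} gives
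$$\tfrac12Z_p(m_1)=\sum_{a=1}^pS_7(a)\,b(p-a)\bigl(a-4(p-a)\bigr)-\frac{p(1-p^8)}{120}.$$
Here $a=-xy$, and the last term comes from the lines $y=0$.

Let $G_j=\frac12\zeta(1-j)+\sum_{r\geq1}S_{j-1}(r)\e(r\tau)$, and let a prime denote $\frac1{2\pi i}\frac d{d\tau}$. By the transformation law of $G_2$, the corrected Rankin--Cohen bracket $G_8'G_2-4G_8G_2'+\frac1{36}G_8''$ is a cusp form of weight $12$. Its first coefficient shows that it equals $-\Delta/45$. Its $p$-th coefficient gives
$$\sum_{a=1}^{p-1}S_7(a)S_1(p-a)\bigl(a-4(p-a)\bigr)=-\frac{a_p(\Delta)}{45}+\frac{pS_7(p)}{24}+\frac{p(1+p)}{120}-\frac{p^2S_7(p)}{36}.$$
Inserting this and using Ramanujan's congruence $a_p(\Delta)\equiv1+p^{11}$, we find
$$Z_p(m_1)=\tfrac2{45}\bigl(p^2+p^9-a_p(\Delta)\bigr)\equiv-\tfrac2{45}(1-p^2)(1-p^9)\not\equiv0\pmod{691}.$$

\emph{Step 3: conclusion.} By Proposition \ref{p:cusp}, $H_{cusp}$ has rank at most one. So $m_0-m_E=\alpha m_1$, where $\alpha=(Z_p(m_0)-Z_p(m_E))/Z_p(m_1)$ lies in $R$. Hence $m_E\in H$ and $C=0$.
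\end{proof}

\begin{rem}
The second case occurs for infinitely many $p$, by Dirichlet's theorem. For these $p$, the Hecke eigenvalues of the CAP class attached to $\Delta$ are congruent modulo $691$ to those of the Eisenstein class, and yet the Eisenstein class is integral at $691$. In both cases of Theorem \ref{t:691} the lower bound of Theorem \ref{t:prime} is the true value. We do not know whether this holds for all $k$.
\end{rem}

\end{document}
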